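\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand\cA{\mathcal{A}}\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\frg{\mathfrak{g}}\newcommand\frh{\mathfrak{h}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\Sht{\mathrm{Sht}}\newcommand\Bun{\mathrm{Bun}}
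\newcommand\Rep{\mathrm{Rep}}\newcommand\GL{\mathrm{GL}}
\newcommand\PGL{\mathrm{PGL}}\newcommand\red{\mathrm{red}}
\newcommand\nil{\mathrm{nil}}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Spec}{Spec}
\newcommand\incl{\hookrightarrow}\newcommand\ot{\otimes}

\title{When special cycles for Shtukas are embedded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cH\incl\cG$ be a closed embedding of smooth affine group schemes over a curve. When $\cH$ is Bruhat--Tits, Breutmann and Yun showed that $\Sht^r_{\cH}\to\Sht^r_{\cG}$ is finite and unramified. We determine when level structure makes this map an embedding. For any $\cH$ with connected fibers, this happens if and only if the split tori of its generic fiber act trivially on $\frg/\frh$, and then one level works for all numbers of legs and all bounds. For generically reductive $\cH$ we find, up to an additive constant, the level needed on each truncation. We also prove injectivity on points without truncation outside small characteristics, and give a counterexample in each characteristic.
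\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $X$ be a smooth projective geometrically connected curve over $k=\mathbb F_q$, with function field $F$ of characteristic $p$. A closed embedding $\cH\incl\cG$ of smooth affine group schemes over $X$, with generic fibers $H\subset G$, induces a map
\[
\theta^r:\Sht^r_{\cH}\to\Sht^r_{\cG}.
\]
If $\cH$ is a Bruhat--Tits group scheme, then $\theta^r$ is schematic, finite and unramified. This is a theorem of Breutmann \cite[Theorem 3.26]{Br}, of which Yun \cite[Theorem 2.5]{Yun} gave a second proof. It underlies the definition of special cycles for Shtukas.

For Shimura varieties one knows more. By Deligne \cite[Proposition 1.15]{Del}, the analogous map is a closed embedding once the level of the target is deep enough. Hubschmid \cite[Proposition 3.2.3]{Hub} proved such a statement for inclusions of Drinfeld modular varieties. Both results concern varieties of finite type. For Shtukas, the number of legs, the size of the modifications and the instability of the bundles are all unbounded.

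Instability is a real obstruction. Let $H$ be the diagonal torus of $\GL_2$, and let $N$ be any level. The constant Shtuka $\cO\oplus\cO(2N)$ has a unipotent automorphism which is trivial along $N$ and does not come from $H$. So in this example no level gives a monomorphism of stacks. This leads to three questions.
\begin{enumerate}
\item How deep must the level be to embed a given truncation?
\item For which pairs does a single level embed the whole stack?
\item For the remaining pairs, does a single level at least separate points?
\end{enumerate}

\subsection{Results and outline of the proofs}
Let $\theta^r_N$ be the lift of $\theta^r$ that remembers the $\cH$-reduction along a divisor $N$. All levels and constants below are independent of $r$ and of the bounds on the modifications.

Theorem \ref{th:local} answers (1) for reductive $H$. The map $\theta^r_N$ is a closed embedding near the image of a Shtuka as soon as $\deg N$ exceeds, by a fixed constant, the degrees of the line subbundles of the associated bundle with fiber $\frg/\frh$. This threshold is optimal up to the constant.

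Theorem \ref{th:main} answers (2), with no reductivity or parahoric assumption. The criterion is that every $F$-split torus of $H$ acts trivially on $\frg/\frh$. The embedding is closed when $H$ is reductive. It holds over all of $X^r$ when $H$ is quasi-split. In general the legs must avoid an explicit finite set of places.

Theorem \ref{th:inj} answers (3) positively for reductive $H$ when $G\to G/H$ has an equivariant \'etale slice. This covers tori, Levi subgroups and diagonal (Gan--Gross--Prasad) subgroups for all $p$, symmetric subgroups for $p\ne2$, and all reductive subgroups of $G\subset\GL_n$ for $p>2n-2$. Theorem \ref{th:counter} shows that the answer for arbitrary pairs is negative in every characteristic. We do not claim that a slice is necessary for injectivity.

A fiber of $\theta^r_N$ consists of Frobenius-invariant sections of a bundle with fiber $\cG/\cH$ that meet the base point along $N$. Following \cite{Yun}, we replace $\cG/\cH$ by a representation. In \S\ref{s:red} we use Harder's reduction theory to show that a section with many zeros is unstable. In \S\ref{s:inv} we observe that its optimal parabolic, in the sense of Kempf, is fixed by Frobenius. Lang's theorem and the Hasse principle then produce a split torus of $H$ acting nontrivially. The first two theorems are deduced in \S\ref{s:emb}. In \S\ref{s:inj} we use Luna's fundamental lemma to move one reduction to another by an automorphism.

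\section{Definitions and statements}

Throughout, $\cH\incl\cG$ is a closed embedding of smooth affine group schemes over $X$, and \emph{$\cH$ has connected fibers}. Roman letters denote generic fibers. Reductive groups are connected. We call $\cH$ \emph{Bruhat--Tits} if $H$ is reductive and $\cH$ is parahoric at every closed point.

We write $\Rep(\cH)$ for the category of vector bundles on $X$ with a linear $\cH$-action. The twist of an $\cH$-scheme $\cZ$ by a torsor $\cF$ is denoted $\cZ_{\cF}$. We use freely that a quasi-coherent representation is the union of its coherent subrepresentations.

\subsection{Shtukas}
An $S$-point $\xi$ of $\Sht^r_{\cH}$ consists of legs $x_1,\dots,x_r\in X(S)$ and a chain
\[
\cF_0\dashrightarrow\cF_1\dashrightarrow\cdots\dashrightarrow\cF_r\cong{}^\tau\cF_0:=(\mathrm{id}_X\times\mathrm{Fr}_S)^*\cF_0
\]
of $\cH$-torsors on $X\times S$, in which the $i$th arrow is an isomorphism off the graph of $x_i$. This is an ind-algebraic stack, see \cite{AH} and \cite[\S2]{Yun}. Properties of maps between such stacks are tested after base change to affine schemes. In particular they pass to the closed substacks defined by bounds.

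\subsection{Level structures}
The quotient $\cY=\cG/\cH$ is a smooth separated $X$-scheme \cite[Th\'eor\`eme 4.C]{An}. It has a base section $e$ with normal bundle $\cQ=\Lie\cG/\Lie\cH\in\Rep(\cH)$.

Let $N$ be an effective divisor on $X$. For a flat $X$-scheme $\cZ$ with a section $e$, let $\cZ[N]$ be the dilatation of $\cZ$ in $e(N)$, see \cite{MRR}. It is flat over $X$ and affine over $\cZ$. Its points in a flat $X$-scheme are the points of $\cZ$ that agree with $e$ over $N$. Put
\[
\cG_N=\cG\times_{\cY}\cY[N].
\]
This is the dilatation of $\cG$ in $\cH|_N$. It is a smooth affine group scheme containing $\cH$ as a closed subgroup, and $\cG_N/\cH=\cY[N]$. A $\cG_N$-torsor is a $\cG$-torsor with an $\cH$-reduction along $N$ \cite[Introduction, Corollary 2]{MRR}. We study the map
\[
\theta^r_N:\Sht^r_{\cH}\to\Sht^r_{\cG_N}.
\]
Over $(X\setminus N)^r$, the map $\Sht^r_{\cH,N}\to\Sht^r_{\cG,N}$ between the stacks with full level $N$ structure is a base change of $\theta^r_N$. Our embedding statements therefore apply to it as well.

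The phrase ``for all sufficiently large $N$'' means for all $N\ge N_0$, where the divisor $N_0$ depends only on $\cH\incl\cG$.

\subsection{Embeddings}
For an $\cH$-torsor $\cF$ on $X_K$, with $K$ algebraically closed, let $m(\cF)$ be the least integer $\ge0$ that bounds the degrees of the line subbundles of $\cQ_{\cF}$. Consider the condition
\begin{equation}\label{A}\tag{A}
\text{every $F$-split torus of $H$ acts trivially on $\frg/\frh$.}
\end{equation}

\begin{theorem}\label{th:local}
Assume $H$ is reductive. There are a constant $c$ and a divisor $N_0$, with $N_0=0$ if $\cH$ is Bruhat--Tits, such that the following hold for all $N\ge N_0$ and all $r\ge0$.
\begin{enumerate}
\item The map $\theta^r_N$ is schematic, finite and unramified. It is a closed embedding over an open substack of $\Sht^r_{\cG_N}$ that contains the image of every geometric point with $m(\cF_0)<\deg N-c$.
\item If \eqref{A} fails, there is a geometric point with $m(\cF_0)\le\deg N+c$ over whose image the fiber of $\theta^r_N$ has at least two points.
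\end{enumerate}
\end{theorem}

The function $m$ is bounded on quasi-compact substacks of $\Bun_{\cH}$. Hence each Harder--Narasimhan truncation is embedded at a level independent of $r$ and of the bounds.

For general $H$, let $H^{\red}$ be the largest reductive quotient of $H$ over $F$ (see Lemma \ref{l:rank}). Thus $H^{\red}=H$ if $H$ is reductive. Let $U\subset X$ be the complement of the finite set of places $v$ such that $H^{\red}$ is not quasi-split over $F_v$.

\begin{theorem}\label{th:main}
The following are equivalent.
\begin{enumerate}
\item Condition \eqref{A} holds.
\item For all sufficiently large $N$ and all $r\ge0$, the map $\theta^r_N$ is a locally closed embedding over $U^r$.
\item For some $N$ and some $r$, the map $\theta^r_N$ is a monomorphism over some geometric point of $X^r$.
\end{enumerate}
If $G/H$ is affine, for instance if $H$ is reductive, one may replace ``locally closed'' by ``closed'' in (2). If $\cH$ is Bruhat--Tits, one may moreover take any $N$ of sufficiently large degree.
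\end{theorem}

For example, let $\cH$ be a Bruhat--Tits model of an anisotropic torus, as in the case of Heegner--Drinfeld cycles. Then a single level gives a closed embedding over $X^r$ for every $r$. In general $U$ cannot be replaced by $X$, see Remark \ref{r:legs}.

\begin{defn}\label{d:slice}
A \emph{slice} for $H\subset G$ is a separated $F$-scheme $\Pi$ of finite type with an $H$-action, a fixed point $o\in\Pi(F)$, and a map $\Pi\to G$. We require that the map is equivariant for conjugation, that it sends $o$ to $1$, and that $\Pi\to G/H$ is \'etale at $o$.
\end{defn}

\begin{theorem}\label{th:inj}
Assume that $H$ is reductive and that $H\subset G$ has a slice. For all sufficiently large $N$, all $r$ and all $k$-schemes $S$, the functor
\[
\Sht^r_{\cH}(S)\to\Sht^r_{\cG_N}(S)
\]
is injective on isomorphism classes. Consequently $\theta^r_N$ maps $|\Sht^r_{\cH}|$ homeomorphically onto a closed subset of $|\Sht^r_{\cG_N}|$. If $\cH\incl\cG$ and the slice come by base change from $k$, every $N\neq0$ has these properties.
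\end{theorem}

The slices mentioned in the introduction are constructed in \S\ref{ss:slices}.

\begin{theorem}\label{th:counter}
Let $\cG=\GL_{p^3}$, and let $\cH$ be the image of $\GL_p\times\GL_{p^2}$ under the tensor product. There is an $r$ such that, for every $N$, two non-isomorphic geometric points of $\Sht^r_{\cH}$ have isomorphic images under $\theta^r_N$. Their legs and the bounds on their modifications can be chosen independently of $N$.
\end{theorem}

\section{Reductions of bundles with level structure}\label{s:red}

From now on $K\supset k$ is an algebraically closed field and $L=K(X)$. We write $L^s$ for a separable closure of $L$, and $\sigma$ for the $F$-automorphism of $L$ induced by the $q$-Frobenius of $K$. Its fixed field is $F$.

\subsection{Fibers}\label{ss:fib}
Let $\xi\in\Sht^r_{\cH}(S)$, and let $\cZ$ be a separated $X$-scheme with an $\cH$-action. Let $\Gamma(\xi,\cZ)$ be the set of tuples $(s_i)_{0\le i\le r}$, where $s_i$ is a section of $\cZ_{\cF_i}$ over $X\times S$, and the chain carries $s_{i-1}$ to $s_i$ and $s_r$ to ${}^\tau s_0$.

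The $\cH$-reductions of the $\cG_N$-torsor induced by $\cF_i$ are the sections of $\cY[N]_{\cF_i}$. Hence the lifts of $\theta^r_N(\xi)$ to $\Sht^r_{\cH}(S)$ are classified by
\begin{equation}\label{fiber}
\Gamma(\xi,\cY[N])=\{s\in\Gamma(\xi,\cY): s_i=e\text{ on }N\times S\text{ for all }i\}.
\end{equation}

We shall combine this with the following fact. For a finite unramified map $f$, the points of the target whose geometric fiber has at most one point form an open substack, over which $f$ is a closed embedding. Indeed, this locus is the complement of the support of the cokernel of $\cO\to f_*\cO$.

\subsection{Linearization}\label{ss:lin}
Let $\cZ$ be flat, separated and of finite type over $X$, with an $\cH$-action and a fixed section $e$. Assume $Z$ is affine. In the direct image of $\cO_{\cZ}$ on $X$, choose an $\cH$-stable coherent subsheaf $\cV^\vee$ of functions vanishing on $e$ that generates $F[Z]$. This gives $\cV\in\Rep(\cH)$ and an equivariant map
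\[
j:\cZ\to\cV,\qquad j(e)=0,
\]
which is a closed embedding on generic fibers. For $\xi\in\Sht^r_{\cH}(K)$, it sends any $s\ne e$ in $\Gamma(\xi,\cZ[N])$ to a nonzero element of $\Gamma(\xi,\cV)$ that vanishes on $N$.

The next lemma replaces the Bruhat--Tits hypothesis when the level is deep.

\begin{lemma}\label{l:env}
Assume $Y=G/H$ is quasi-affine. There are a divisor $N_1$ and a flat affine $X$-scheme $\cZ$ of finite type with a $\cG_{N_1}$-action, such that $\cY[N_1]$ is an invariant, schematically dense open subscheme of $\cZ$ and $\pi_0(\cY[N_1])=\pi_0(\cZ)$. If $Y$ is affine, one can arrange that $Z=Y$.
\end{lemma}

\begin{proof}
The scheme $\cY$ is quasi-affine over a dense open subset of $X$. Let $v$ be a point outside this subset. We work over the local ring at $v$, with uniformizer $\varpi$.

Let $y_1,\dots,y_d$ generate the ideal $I$ of $e$ near $e(v)$ and give a basis of $I/I^2$. Since $Y$ is quasi-affine, there are $f_i\in F[Y]$ that agree with $y_i$ on the first infinitesimal neighborhood of $e$ in $Y$. Choose $a\ge0$ such that all $\varpi^af_i$ are regular on $\cY$. As $\cO/I^2$ is torsion-free, $\varpi^a(f_i-y_i)\in I^2$ near $e(v)$.

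For $n>a$, it follows that $\varpi^{-n}f_i$ is regular on $\cY[nv]$ and agrees with $\varpi^{-n}y_i$ on the special fiber. That fiber is the affine space with coordinates $\varpi^{-n}y_i$. Adding regular functions that embed the generic fiber, we get a quasi-finite separated map from $\cY[nv]$ to an affine space. So $\cY[nv]$ is quasi-affine by Zariski's main theorem.

Treating each $v$ in this way, we find $N_1$ such that $\cY[N_1]$ is quasi-affine over $X$. Take for $\cZ$ the spectrum of a sufficiently large $\cG_{N_1}$-stable subalgebra of finite type of the direct image of $\cO_{\cY[N_1]}$. We include in it all idempotents and, if $Y$ is affine, generators of $F[Y]$.
\end{proof}

For $N\ge N_1$ put $\cZ_N=\cZ[N-N_1]$. By the universal property of dilatations, $\cG_N$ acts on it. Let $\Sht^r_{\cG_N}(\cZ_N)$ classify $\cG_N$-Shtukas $\eta$ together with an element of $\Gamma(\eta,\cZ_N)$.

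\begin{prop}\label{p:fin}
Assume $Y$ is quasi-affine and $N\ge N_1$. Then $\theta^r_N$ factors as
\[
\Sht^r_{\cH}\incl\Sht^r_{\cG_N}(\cZ_N)\to\Sht^r_{\cG_N},
\]
where the first map is an open embedding and the second is schematic, finite and unramified. If $Y$ is affine, the first map is an isomorphism for all sufficiently large $N$.
\end{prop}

\begin{proof}
The stack $\Sht^r_{\cH}$ is the locus where the sections land in the open subscheme $\cY[N]\subset\cZ_N$. This is an open condition because $X$ is proper.

Embed $\cZ_N$ equivariantly as a closed subscheme of some $\cW\in\Rep(\cG_N)$. After adding the constant coordinate $1$, it misses the zero section. Then $\Sht^r_{\cG_N}(\cZ_N)$ is closed in the stack of Shtukas $\eta$ with an element of $\Gamma(\eta,\cW)$ that is nonzero over every geometric point of the base. By \cite[Proposition 4.2]{Yun}, valid for every smooth affine group scheme, the latter stack is schematic, finite and unramified over $\Sht^r_{\cG_N}$.

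If $Z=Y$, the complement of $\cY[N_1]$ in $\cZ$ lies over finitely many points of $X$. Once $N-N_1$ contains these points, we have $\cZ_N=\cY[N]$.
\end{proof}

\subsection{Reduction theory}
Assume $H$ is reductive. Every $H$-torsor over $L$ is trivial, by Tsen's theorem and \cite[8.6]{BS}. So an $\cH$-torsor $\cF$ on $X_K$ has a generic trivialization, and is then described by an adele $h\in H(\mathbb A_L)$. For $\cV\in\Rep(\cH)$, the bundle $\cV_{\cF}$ is the lattice $h\cV$ in $V_L$.

For a rational cocharacter $\nu$ of $H_{L^s}$, let $V^{\nu\ge a}\subset V_{L^s}$ be the sum of the weight spaces of weight $\ge a$.

\begin{lemma}\label{l:red}
Assume $H$ is reductive, and fix finitely many objects of $\Rep(\cH)$. There is a constant $c_1\ge0$ with the following property. For every $K$ and every generically trivialized $\cH$-torsor $\cF$ on $X_K$, there is a rational cocharacter $\nu$ of $H_{L^s}$ such that each of the given objects $\cV$ satisfies:
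\begin{enumerate}
\item a section of $\cV_{\cF}$ that vanishes on a divisor of degree $d$ lies in $V^{\nu\ge d-c_1}$;
\item if $V^{\nu\ge a}\ne0$, then $\cV_{\cF}$ has a line subbundle of degree $\ge a-c_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $O(1)$ denotes a quantity bounded independently of $K$ and $\cF$. Choose a finite Galois extension $F'/F$ and an isomorphism $H_{F'}\cong(H_0)_{F'}$, where $H_0$ is split over $k$ with Borel pair $T\subset B$. Let $\widetilde X$ be the curve of $F'$. Choose an $H_0$-stable lattice $\cV'=\bigoplus_\chi\cV'_\chi$ in $V_{F'}$ over $\widetilde X$, decomposed under $T$.

Let $X'$ be a connected component of $\widetilde X\times_kK$, of genus $g'$. Let $\pi:X'\to X_K$ be the projection, of degree $n$. The adele $h$ of $\cF$ also defines an $H_0$-torsor $\cF'$ on $X'$. Since $\cV'$ and the pullback of $\cV$ are commensurable, there is a fixed divisor $D$ with
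\begin{equation}\label{comm}
\cV'_{\cF'}(-D)\subset\pi^*\cV_{\cF}\subset\cV'_{\cF'}(D).
\end{equation}

The torsor $\cF'$ has a $B$-reduction whose degree $\delta\in X_*(T)$ satisfies $\langle\alpha,\delta\rangle\ge-2g'$ for all simple roots $\alpha$ \cite[\S2.2]{Ha1}. (Take a reduction that maximizes the degree of the bundle associated with $\Lie B$, and apply Riemann--Roch to the $\mathbb P^1$-bundle attached to each $\alpha$.) Let $2\rho^\vee$ be the sum of the positive coroots. Then $\nu=(\delta+2g'\rho^\vee)/n$ is dominant. We regard $\nu$ as a rational cocharacter of $H_{L^s}$ by means of a generic trivialization of the $B$-reduction.

By dominance, $V^{\nu\ge a}$ defines a subbundle of $\cV'_{\cF'}$. This subbundle and the quotient by it are successive extensions of bundles $\cV'_\chi\ot\cL_\chi$, where $\cL_\chi$ is a line bundle of degree $n\langle\chi,\nu\rangle+O(1)$. The weights with $\langle\chi,\nu\rangle\ge a$ occur in the subbundle, and the others in the quotient.

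By \eqref{comm}, a section as in (1) gives a map to $\cV'_{\cF'}$ from a line bundle of degree $nd+O(1)$. For $a=d-c_1$ with $c_1$ large, such a line bundle has no nonzero map to the quotient. This proves (1).

In the situation of (2), the subbundle has slope at least $na+O(1)$. So the maximal slope of $\pi^*\cV_{\cF}$ is at least $na+O(1)$. Since $\pi$ is separable, the maximal slope of $\cV_{\cF}$ is at least $a+O(1)$. Riemann--Roch now gives (2).
\end{proof}

\section{Vanishing of invariant sections}\label{s:inv}

The goal of this section is the following bound. It is uniform over the entire stack of Shtukas.

\begin{prop}\label{p:van}
Let $\cV\in\Rep(\cH)$, and assume that every $F$-split torus of $H$ acts trivially on $V$. There is a constant $c_2$ such that, for every $r$ and every $\xi\in\Sht^r_{\cH}(K)$ with legs in $U$, an element $s\in\Gamma(\xi,\cV)$ is zero if $s_0$ vanishes on a divisor of degree $>c_2$.
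\end{prop}

We use the Hasse principle for flag varieties: \emph{the variety of parabolic subgroups of a given Galois-stable type in a reductive $F$-group has an $F$-point if it has an $F_v$-point for every $v$}. This is due to Harder for number fields \cite[Satz 4.3.3]{Ha2}; see \cite{NT} for global function fields.

\subsection{Proof of Proposition \ref{p:van} for reductive $H$}\label{ss:vanred}
Take $c_2=c_1$ from Lemma \ref{l:red}, and trivialize $\cF_0$ generically. The chain of $\xi$ gives an element $b\in H(L)$, and $s_0$ gives a vector $u\in V_L$ with $b\sigma(u)=u$. Suppose $u\ne0$. By Lemma \ref{l:red}(1), the set
\[
\Lambda=\{\text{rational cocharacters $\lambda$ of $H_{L^s}$ such that }u\in V^{\lambda\ge1}\}
\]
is nonempty.

\emph{Step 1: the optimal parabolic.} We recall Kempf's argument \cite{Kem}, in its form over a separably closed field \cite{Hes,BMRT}. Fix a maximal $F$-torus of $H$. Choose a positive definite rational quadratic form on its geometric cocharacter lattice that is invariant under the Weyl group and the Galois group. This defines a norm on all rational cocharacters of $H_{L^s}$. The norm is invariant under conjugation and under $F$-automorphisms of $L^s$.

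In a maximal torus of $H_{L^s}$, the set $\Lambda$ is cut out by the inequalities $\langle\chi,\lambda\rangle\ge1$, where $\chi$ runs over the weights occurring in $u$. Up to conjugacy only finitely many such polyhedra occur. So the norm attains a minimum on $\Lambda$, and by convexity each maximal torus contains at most one minimizer.

The parabolic $P_\lambda$ attached to $\lambda$ preserves $V^{\lambda\ge1}$. Hence the $P_\lambda(L^s)$-conjugates of a minimizer $\lambda$ are minimizers. Any two parabolic subgroups of $H_{L^s}$ contain a common maximal torus defined over $L^s$ \cite[20.7]{Bor}. It follows that all minimizers define the same parabolic $P$ and lie in one conjugacy class $[\lambda]$.

\emph{Step 2: rationality of its type.} Extend $\sigma$ to an automorphism of $L^s$. The set $\Lambda$ is stable under $\Gal(L^s/L)$ and under $\mathrm{Int}(b)\circ\sigma$. So $P$ is defined over $L$, and $b\sigma(P)b^{-1}=P$. Moreover $[\lambda]$ is fixed by $\Gal(L^s/L)$ and by $\sigma$. These automorphisms generate a dense subgroup of $\Gal(F^s/F)$, because their common fixed field is $F$. Thus $[\lambda]$ is defined over $F$, and so is the variety $\cP$ of parabolic subgroups of the type of $P$.

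\emph{Step 3: local points.} If $v\in U$, then $H$ is quasi-split over $F_v$, so $\cP(F_v)\ne\emptyset$. Let $v\notin U$. Put $R=\cO_v\widehat\ot_kK$ and $L_v=R[1/\varpi]$, where $\cO_v$ is the completed local ring and $\varpi$ is a uniformizer. No leg lies over $v$, so the chain is an isomorphism $\cF_0\cong{}^\tau\cF_0$ over $R$.

The Weil restrictions to $k$ of the groups $\cH\bmod\varpi^n$ are smooth and connected. By Lang's theorem, the trivializations of $\cF_0\bmod\varpi^n$ compatible with Frobenius form a nonempty finite set. Passing to the limit, we get $b=h\sigma(h)^{-1}$ with $h\in H(L_v)$. So $h^{-1}Ph\in\cP(L_v)$ is fixed by $\sigma$. The ring $L_v$ is a product of fields permuted transitively by $\sigma$, and its ring of invariants is $F_v$. Normalizing one projective coordinate to be $1$, we see that this point lies in $\cP(F_v)$.

\emph{Step 4: conclusion.} By the Hasse principle there is $P_0\in\cP(F)$. Choose a maximal $F$-torus $T_0\subset P_0$. Exactly one $\lambda_0\in[\lambda]$ factors through $T_0$ and satisfies $P_{\lambda_0}=P_0$. By uniqueness, $\lambda_0$ is defined over $F$. It therefore factors through a split torus, and acts trivially on $V$. But $\lambda_0$ is conjugate to $\lambda$, which has a weight $\ge1$ on $V$. This is a contradiction. \qed

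\medskip
To treat general $H$ we need a reductive quotient with no new split tori. The usual quotient of $H_{\bar F}$ by its unipotent radical is defined over an inseparable extension, over which it may become more isotropic. The next lemma avoids this problem by using that $[F:F^p]=p$.

\begin{lemma}\label{l:rank}
A smooth connected affine $F$-group $A$ has a largest reductive quotient $A^{\red}$. A maximal split torus of $A$ maps onto a maximal split torus of $A^{\red}$.
\end{lemma}

\begin{proof}
The quotient by a normal subgroup scheme $J$ is reductive if and only if $J_{\bar F}$ contains the unipotent radical of $A_{\bar F}$. So there is a smallest such $J$. By Galois descent, its formation commutes with separable algebraic extensions.

Call a surjection \emph{toral} if its kernel meets every torus in a finite group scheme. For large $n$, the geometric unipotent radical of the Frobenius twist $A^{(p^n)}$ is defined over $F$. The quotient by it is a toral reductive quotient of $A$. Hence $A\to A^{\red}$ is toral. Write $\rk$ for the split rank. For every toral surjection $A\to B$ with $B$ reductive, we have
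\begin{equation}\label{ranks}
\rk A\le\rk A^{\red}\le\rk B.
\end{equation}
It therefore suffices to find such a $B$ with $\rk B\le\rk A$.

Dividing by the $F$-unipotent radical does not change $A^{\red}$. It does not change $\rk A$ either: the preimage of a split torus is smooth, so it contains an $F$-torus mapping onto that torus. We may thus assume that $A$ is pseudo-reductive.

Let $A'$ be the derived group of $A$. We use the structure theorem over fields with $[F:F^p]=p$; see \cite[Theorem 10.2.1 and \S\S7.3, 9.9, 10.1]{CGP} or the summary in \cite[\S2.3]{Con}. It says that $A'$ is perfect, and is the quotient of $\widetilde A=\prod_iR_{F_i/F}A_i$ by a central subgroup scheme. Here $F_i/F$ is finite, and each $A_i$ is of one of three kinds:
\begin{itemize}
\item semisimple;
\item basic exotic, in which case it has a toral surjection onto a semisimple group of the same split rank;
\item basic non-reduced, in which case it is perfect and has a split maximal torus.
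\end{itemize}
In each case there is a toral surjection $A_i\to B_i$ onto a semisimple $F_i$-group of the same split rank. (In the last case take $B_i=A_i^{\red}$.)

Let $E_i$ be the separable closure of $F$ in $F_i$, and write $[F_i:E_i]=p^n$. Then $x\mapsto x^{p^n}$ is an isomorphism $F_i\to E_i$. Let $B_i^\flat$ be the $E_i$-group obtained from $B_i$ through this isomorphism. For $E_i$-algebras $R$, the $p^n$th power maps $R\ot_{E_i}F_i\to R$ define a homomorphism $R_{F_i/E_i}A_i\to B_i^\flat$. Over $F_i$ it becomes the composition
\[
(R_{F_i/E_i}A_i)_{F_i}\to A_i\to B_i\to B_i^{(p^n)}.
\]
The first map is surjective with unipotent kernel, so the composition is a toral surjection.

We obtain a toral surjection from $\widetilde A$ onto the adjoint group of $\prod_iR_{E_i/F}B_i^\flat$, and this adjoint group has the same split rank as $\widetilde A$. The surjection kills the center of $\widetilde A$, so it factors through $A'$. By \eqref{ranks}, the adjoint group $B'$ of $A'^{\red}$ satisfies $\rk B'=\rk A'$.

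The kernel of $A'\to B'$ is stable under conjugation by $A(F^s)$, so it is normal in $A$. The action of $A$ on $B'$ gives a homomorphism $A\to\mathrm{Aut}(B')^\circ=B'$ extending $A'\to B'$. Thus
\[
A\to B:=B'\times(A/A')^{\red}
\]
is a toral surjection, and $\rk B=\rk A'+\rk(A/A')$. Choose a maximal $F$-torus of $A$ containing a maximal split torus of $A'$. It maps onto the maximal torus of $A/A'$, so its split rank is at least $\rk B$. Hence $\rk B\le\rk A$.
\end{proof}

\subsection{Proof of Proposition \ref{p:van} in general}
Choose $n$ such that the geometric unipotent radical of $H^{(p^n)}$ is defined over $F$. The relative Frobenius $\cV\to\cV^{(p^n)}$ is an $\cH$-equivariant map of $X$-schemes. It sends a nonzero element of $\Gamma(\xi,\cV)$ to a nonzero element of $\Gamma(\xi,\cV^{(p^n)})$ with at least the same zeros.

Filter $\cV^{(p^n)}$ by $\cH$-stable subbundles such that this unipotent radical acts trivially on the generic fibers of the graded pieces $\cV_1,\dots,\cV_l$. A nonzero element of $\Gamma(\xi,\cV^{(p^n)})$ has a nonzero leading term in some $\Gamma(\xi,\cV_i)$. So it suffices to treat the $\cV_i$. The action of $H$ on $V_i$ factors through $H^{\red}$. By Lemma \ref{l:rank} and the conjugacy of maximal split tori, all split tori of $H^{\red}$ act trivially on $V_i$.

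Let $\cV_0$ be an $\cH$-stable lattice in a faithful representation of $H^{\red}$. Take the closure of $H^{\red}$ in $\prod_{i\ge0}\GL(\cV_i)$, then its group smoothening \cite[\S7.1, Theorem 5]{BLR}, and then the fiberwise identity component. The result is a smooth affine model $\cH'$ of $H^{\red}$ with connected fibers. Since $\cH$ is smooth with connected fibers, it acts on the $\cV_i$ through a homomorphism $\cH\to\cH'$. Now apply \S\ref{ss:vanred} to the $\cH'$-Shtuka induced by $\xi$. \qed

\section{Embedding of special cycles}\label{s:emb}

\subsection{Shtukas with extra automorphisms}\label{ss:bad}
Suppose \eqref{A} fails, with $H$ arbitrary. Choose $\lambda:\Gm\to H$ over $F$ whose largest weight $n$ on $\frg/\frh$ is positive, and a vector $w\in\frg\setminus\frh$ of weight $n$.

The subgroup of $G$ contracted to $1$ by $\lambda$ is smooth, and its Lie algebra is the sum of the positive weight spaces \cite[Proposition 2.1.8]{CGP}. By the graded Nakayama lemma, its coordinate ring is a polynomial ring on homogeneous generators. Hence there is a morphism $\gamma:\mathbb A^1_F\to G$ with
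\[
\gamma(0)=1,\qquad\gamma'(0)=w,\qquad\lambda(z)\gamma(a)\lambda(z)^{-1}=\gamma(z^na).
\]
The closed subscheme $\gamma^{-1}(H)$ is $\Gm$-stable and is not all of $\mathbb A^1$. So $\gamma(a)\notin H$ for $a\ne0$. After clearing denominators, $\gamma$ extends to a map from the total space of $\cO(-D)$ to $\cG$, for some effective divisor $D$. It then maps the total space of $\cO(-D-N)$ to $\cG_N$, for every $N$.

Given $N$, let $d\ge0$ be minimal such that $nd\ge\deg(D+N)+g_X$, where $g_X$ is the genus of $X$. Choose an idele $z$ of $F$ such that the lattice $\cL=z\cO$ has degree $d$. Let $\cF$ be the $\cH$-torsor on $X$ defined by $h=\lambda(z)$. By Riemann--Roch there is a nonzero section $a$ of $\cL^n(-D-N)$. Then $h^{-1}\gamma(a)h=\gamma(z^{-n}a)$ is an integral point of $\cG_N$ at every place. So $\gamma(a)$ is an automorphism of the $\cG_N$-torsor induced by $\cF$, and it does not preserve $\cF$.

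For any legs $x_1,\dots,x_r\in X(K)$, let $\xi$ be the Shtuka with all $\cF_i=\cF_K$ and with identity maps. The reductions $\cF$ and $\gamma(a)\cF$ are distinct points of the fiber over $\theta^r_N(\xi)$.

Finally, let $\cQ_i$ be the projection of $\cQ$ to the weight $i$ space of $\frg/\frh$. Then $\cQ_{\cF}\subset\bigoplus_{i\le n}\cQ_i\ot\cL^i$. Therefore
\begin{equation}\label{sharp}
m(\cF)\le nd+O(1)\le\deg N+O(1),
\end{equation}
with constants independent of $N$.

\subsection{Proof of Theorem \ref{th:local}}
Since $H$ is reductive, $Y$ is affine. So $\theta^r_N$ is schematic, finite and unramified for sufficiently large $N$, by Proposition \ref{p:fin}. If $\cH$ is Bruhat--Tits this holds for all $N$, by Breutmann's theorem applied to $\cH\incl\cG_N$.

Choose $j:\cY\to\cV$ as in \S\ref{ss:lin}, and let $c_1$ be the constant of Lemma \ref{l:red} for $\cV$ and $\cQ$. Let $\xi$ be a geometric point with $m(\cF_0)<\deg N-2c_1$. By \S\ref{ss:fib}, part (1) follows once we show that $\Gamma(\xi,\cY[N])=\{e\}$.

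Suppose that $s\ne e$ lies in this set. Let $u\ne0$ be the generic value of $j(s_0)$, and let $\nu$ be attached to $\cF_0$ by Lemma \ref{l:red}. Then $u\in V^{\nu\ge a}$, where $a=\deg N-c_1>0$. The closure of the orbit of $u$ under an integral multiple of $\nu$ is a curve through $0$. It is contained in both $j(Y)$ and $V^{\nu\ge a}$. Its Zariski tangent space at $0$ is nonzero, so $(\frg/\frh)^{\nu\ge a}\ne0$. Lemma \ref{l:red}(2) gives $m(\cF_0)\ge\deg N-2c_1$, a contradiction.

Part (2) follows from \S\ref{ss:bad} and \eqref{sharp}. \qed

\subsection{Proof of Theorem \ref{th:main}}
Clearly (2) implies (3). By \S\ref{ss:bad}, (3) implies (1).

Assume (1). The fixed locus in $Y$ of a split torus of $H$ is smooth, and its tangent space at $e$ is all of $\frg/\frh$. So the torus acts trivially on the connected component $Y^\circ=G^\circ/H$. In other words, all split tori of $H$ lie in the kernel $C$ of the action of $G^\circ$ on $Y^\circ$.

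By Chevalley's theorem, $H/C$ is the scheme-theoretic stabilizer of a line in a representation of $G^\circ/C$. The character of $H$ on this line is trivial on all split tori. A nontrivial $F$-character of $H$ would be nontrivial on a maximal $F$-torus, and hence on its split part. So the character is trivial, and $Y^\circ$ is the orbit of a vector. Thus $Y^\circ$ is quasi-affine. So is $Y$, which is geometrically a disjoint union of translates of $Y^\circ$.

Take $N_1$ and $\cZ$ from Lemma \ref{l:env}, and let $\cZ^\circ$ be the connected component of $\cZ$ containing $e$. Apply \S\ref{ss:lin} to $\cZ^\circ$. Since $V^\vee\subset F[Y^\circ]$, the resulting representation $\cV$ satisfies the hypothesis of Proposition \ref{p:van}.

Let $N>N_1$ satisfy $\deg(N-N_1)>c_2$, and let $\xi\in\Sht^r_{\cH}(K)$ have its legs in $U$. An element of $\Gamma(\xi,\cZ_N)$ meets $e$, so it lies over $\cZ^\circ$ because $X_K$ is connected. By Proposition \ref{p:van} it equals $e$. Hence the finite unramified map of Proposition \ref{p:fin} has a single point over $\theta^r_N(\xi)$. By \S\ref{ss:fib}, this map is a closed embedding over an open substack containing all such points $\theta^r_N(\xi)$. Composing with the open embedding of Proposition \ref{p:fin} proves (2).

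If $Y$ is affine, then $\theta^r_N$ is finite for sufficiently large $N$, so the embedding is closed. If $\cH$ is Bruhat--Tits, then $\theta^r_N$ is finite and unramified for all $N$, and the argument above applies with $\cZ=\cY$ and $N_1=0$. \qed

\begin{remark}\label{r:legs}
The restriction to $U^r$ cannot be dropped. Let $H$ be the projective unit group of a quaternion division algebra over $F$, and embed $\cH$ diagonally in $\cG=\cH\times\cH$. Then \eqref{A} holds, since $H$ is anisotropic.

Take $K=\bar k$. We have $H_L\cong\PGL_2$, and the standard Frobenius of $\PGL_2$ corresponds to $\mathrm{Int}(b)\circ\sigma$ for some $b\in H(L)$. Carry out \S\ref{ss:bad} with $\lambda$ and $\gamma$ chosen for the split pair $\PGL_2\subset\PGL_2\times\PGL_2$, and with integrality tested on $X_K$. Then $h^{-1}b\sigma(h)=b$. So $h$ and $b$ define an $\cH$-Shtuka with one leg at each point where $b$ is not integral. The element $\gamma(a)$ commutes with $b\sigma$. It is therefore an automorphism of the induced $\cG_N$-Shtuka, and it does not lie in $H$. For this fixed number of legs, no $\theta^r_N$ is a monomorphism over $X^r$.
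\end{remark}

\section{Injectivity on points}\label{s:inj}

In this section $H$ is reductive. Let $Y^{\nil}\subset Y$ be the closed subscheme cut out by the $H$-invariant functions that vanish at $e$. Invariants separate disjoint closed invariant subsets, so the geometric points of $Y^{\nil}$ are those whose orbit closure contains $e$. The next statement is a case of Luna's fundamental lemma \cite{Lu,BR}; we include the argument.

\begin{lemma}\label{l:luna}
If $H\subset G$ has a slice, then $G\to Y$ has a section $\varsigma:Y^{\nil}\to G$ over $Y^{\nil}$ that is equivariant for conjugation by $H$ and satisfies $\varsigma(e)=1$.
\end{lemma}

\begin{proof}
Shrink $\Pi$ to the invariant open subscheme where $\Pi\to Y$ is \'etale, and put $W=\Pi\times_YY^{\nil}$. Integral closure commutes with smooth base change, so the integral closure of $F[Y^{\nil}]$ in $F[W]$ is $H$-stable. By Zariski's main theorem, $W$ is therefore an invariant open subscheme of an $H$-scheme $\overline W$ that is finite over $Y^{\nil}$.

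The geometric points of $\overline W$ over $e$ are finite in number, and they are fixed since $H$ is connected. Finite maps are closed, so every orbit closure in $\overline W$ contains one of these points. Invariant functions separate them. Hence the points whose orbit closure contains $o$ form an open and closed subscheme $W_o$ of $\overline W$. It lies in $W$, because $W$ is an invariant open neighborhood of $o$.

Thus $W_o\to Y^{\nil}$ is finite \'etale, and its fiber over $e$ is the single point $o$. Since $Y^{\nil}$ is connected, this map is an isomorphism. Take for $\varsigma$ its inverse followed by $\Pi\to G$.
\end{proof}

\subsection{Proof of Theorem \ref{th:inj}}
Let $\cY[N]^{\nil}$ be the schematic closure of $Y^{\nil}$ in $\cY[N]$. We first show that $\varsigma$ extends to a map $\cY[N]^{\nil}\to\cG$ for sufficiently large $N$.

For $N=0$, it extends over a dense open subset of $X$. At a remaining point $v$, choose finitely many generators of the coordinate ring of $\cG$ that vanish on the unit section. Their pullbacks under $\varsigma$ lift to functions $f\in F[Y]$ with $f(e)=0$. If $\varpi^af$ is regular on $\cY$ over the local ring at $v$, then it lies in the ideal of $e$, so $f$ is regular on $\cY[av]$. This gives the extension. Since $\cG_N=\cG\times_{\cY}\cY[N]$, we obtain by flatness an $\cH$-equivariant section
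\[
\varsigma:\cY[N]^{\nil}\to\cG_N.
\]

Next, let $f_1,\dots,f_l$ be invariants that generate the ideal of $Y^{\nil}$. Choose a divisor $D$ such that they extend to maps from $\cY$ to the total space of $\cO(D)$. Assume also that $\deg N>\deg D$.

Let $\xi,\xi'\in\Sht^r_{\cH}(S)$ have isomorphic images. By \eqref{fiber}, $\xi'$ is given by some $s\in\Gamma(\xi,\cY[N])$. Each $f_j(s_i)$ is a section of $\cO(D-N)$ over $X\times S$, and so it is zero. View $s_i$ as an equivariant map $\cF_i\to\cY[N]$. Since $\cF_i$ is flat over $X$, this map factors through $\cY[N]^{\nil}$.

The map $\varsigma\circ s_i:\cF_i\to\cG_N$ is equivariant for conjugation. It is thus an automorphism of the induced $\cG_N$-torsor, and it carries the reduction $e$ to the reduction $s_i$. These automorphisms are compatible with the chain, because the $s_i$ are. They restrict to an isomorphism $\xi\cong\xi'$.

For sufficiently large $N$ the map $\theta^r_N$ is also finite, which gives the topological assertion. If all the data are constant, we can choose $\varsigma$ and the $f_j$ over $k$. Then $\varsigma$ extends for every $N$ and we may take $D=0$. Finiteness holds for every $N$, since $\cH$ is then Bruhat--Tits. \qed

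\subsection{Examples of slices}\label{ss:slices}
A slice exists in each of the following cases.
\begin{enumerate}
\item $G=H\ltimes G'$. Take $\Pi=G'$. This includes the graph embeddings $H\incl H\times G'$ that define diagonal cycles.
\item $G$ is reductive and $H$ is a Levi factor of a parabolic $F$-subgroup. Take the product of the unipotent radicals of this parabolic and of its opposite.
\item $p\ne2$ and $H=(G^\vartheta)^\circ$ for an involution $\vartheta$. Take the fixed locus of $g\mapsto\vartheta(g)^{-1}$. It is smooth, and its tangent space at $1$ is the $(-1)$-eigenspace of $\vartheta$.
\item $G\subset\GL_n$, and either $H$ is a torus or $p>2n-2$.
\end{enumerate}
In case (4), $\mathfrak{gl}_n$ is a semisimple representation of $H_{\bar F}$. This is clear for a torus. For $p>2n-2$ it follows from two theorems. Representations of a reductive group of dimension at most $p$ are semisimple \cite{Jan}. A tensor product of semisimple representations of dimensions $n_1,n_2$ is semisimple if $n_1+n_2-2<p$ \cite{Se1}. So there is an $H$-equivariant projection $\mathrm{pr}:\mathfrak{gl}_n\to\frh$, which by linear algebra can be chosen over $F$. Take $\Pi=\{g\in G:\mathrm{pr}(g-1)=0\}$. It is smooth at $1$, with tangent space complementary to $\frh$.

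\subsection{Proof of Theorem \ref{th:counter}}
We use the fact that tensoring with an object of dimension $p$ can split a nonsplit extension. This is familiar from modular representation theory, see \cite{Se2}. A \emph{$\varphi$-module} is a finite-dimensional $L$-vector space with a bijective $\sigma$-linear operator $\varphi$. We write $\mathbf 1$ for the trivial $\varphi$-module of rank one.

\emph{Step 1: a $\varphi$-module $M$ of rank $p$ with $\End(M)=F$.} Choose a nonconstant $t\in F$, and let $K$ contain elements $a_0,\dots,a_p$ that are algebraically independent over $k$. Since $L=K(t)\ot_{k(t)}F$, it suffices to construct a module over $K(t)$ with endomorphism ring $k(t)$. Put $\phi_0=1$ and $\phi_i=(t-a_i)/(t-a_p)$ for $1\le i<p$. Define $M$ on a basis $w_0,\dots,w_{p-1}$ by
\[
\varphi(w_0)=w_0,\qquad\varphi(w_i)=\phi_iw_i+(t-a_0)^{-1}w_0\quad(1\le i<p).
\]
Then $M$ is an extension of $\bigoplus_{i\ge1}M_i$ by $M_0$, where $M_i$ has rank one and operator $\phi_i\sigma$. The divisor of a function $\sigma(u)/u$ has degree zero on each Frobenius orbit. So the $M_i$ are pairwise non-isomorphic.

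For $i\ge1$, a nonzero map $M_i\to M$ would give a solution $u\in K(t)$ of
\[
\phi_iu-\sigma(u)=(t-a_0)^{-1}.
\]
Consider the infinite orbit $\{a_0^{q^j}\}_{j\in\mathbb Z}$, along which $\phi_i$ is a unit. If $u$ has no pole on it, neither does the left side. Otherwise the left side has at least two poles on it, namely at the first pole of $u$ and at the last pole of $\sigma(u)$. The right side has exactly one. So $\Hom(M_i,M)=0$ for $i\ge1$.

An endomorphism of $M$ acts on $M_0$ by a scalar in $k(t)$. After subtracting this scalar it factors through $\bigoplus_{i\ge1}M_i$, and hence is zero. This completes Step 1.

\emph{Step 2: two Shtukas with the same image.} The lattice spanned by the $w_i$ defines a Shtuka $\cM$ of rank $p$ on $X_K$. It has one leg at each point where $t\in\{a_0,\dots,a_p\}$. These legs avoid every $N$. Consider the exact sequence of Shtukas
\[
0\to\cO\to\cA=\mathcal{E}nd(\cM)\to\cB\to0.
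\]
Let $\cA'$ be the pushout of $\cA$ along $\cO\to\cO(N)$, and let $\cA''=\cO(N)\oplus\cB$. The evaluation map $\cM\ot\cA\to\cM$ splits the sequence after tensoring with $\cM$. By pushout it gives an isomorphism of Shtukas
\[
\psi:\cM\ot\cA'\cong\cM\ot\cA''.
\]
The map $\cO\to\cO(N)$ vanishes on $N$. So there is a canonical isomorphism $\cA'|_N\cong\cA''|_N$, and $\psi|_N$ is its tensor product with the identity of $\cM$.

The pairs $(\cM,\cA')$ and $(\cM,\cA'')$ thus define two $\cH$-reductions of one $\cG$-Shtuka that agree along $N$. By \eqref{fiber}, they have isomorphic images under $\theta^r_N$. Their modifications at the legs do not depend on $N$.

\emph{Step 3: they are not isomorphic.} The generic fibers of $\cA'$ and $\cA''$ are $A=M\ot M^\vee$ and $\mathbf 1\oplus B$. We have $H=(\GL_p\times\GL_{p^2})/\Gm$. By Hilbert's Theorem 90, an isomorphism of the two $\cH$-Shtukas would give a $\varphi$-module $E$ of rank one with
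\[
M\ot E\cong M,\qquad A\ot E\cong\mathbf 1\oplus B.
\]
The first isomorphism implies $A\ot E\cong A$, so $A\cong\mathbf 1\oplus B$. Now $\Hom(A,\mathbf 1)=\End(M)$ has dimension one over $F$. On the other hand, the identity of $M$ has trace $p=0$, so the trace is a nonzero map $B\to\mathbf 1$. Hence $\Hom(\mathbf 1\oplus B,\mathbf 1)$ has dimension at least two. This is a contradiction. \qed

\begin{thebibliography}{BMRT}

\bibitem[An]{An} S. Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc. Math. France 33 (1973).

\bibitem[AH]{AH} E. Arasteh Rad and U. Hartl, \emph{Uniformizing the moduli stacks of global $\mathfrak G$-shtukas}, Int. Math. Res. Not. (2021).

\bibitem[BR]{BR} P. Bardsley and R. W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. 51 (1985).

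\bibitem[BMRT]{BMRT} M. Bate, B. Martin, G. R\"ohrle and R. Tange, \emph{Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[Bor]{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[BS]{BS} A. Borel and T. A. Springer, \emph{Rationality properties of linear algebraic groups II}, T\^ohoku Math. J. 20 (1968).

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Br]{Br} P. Breutmann, \emph{Functoriality of moduli spaces of global $\mathbb G$-shtukas}, arXiv:1902.10602; revised version as cited in \cite{Yun}.

\bibitem[Con]{Con} B. Conrad, \emph{Finiteness theorems for algebraic groups over function fields}, Compos. Math. 148 (2012).

\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

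\bibitem[Del]{Del} P. Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, Exp. 389 (1971).

\bibitem[Ha1]{Ha1} G. Harder, \emph{Halbeinfache Gruppenschemata \"uber vollst\"andigen Kurven}, Invent. Math. 6 (1968).

\bibitem[Ha2]{Ha2} G. Harder, \emph{Bericht \"uber neuere Resultate der Galoiskohomologie halbeinfacher Gruppen}, Jber. Deutsch. Math.-Verein. 70 (1967/68).

\bibitem[Hes]{Hes} W. Hesselink, \emph{Uniform instability in reductive groups}, J. Reine Angew. Math. 303/304 (1978).

\bibitem[Hub]{Hub} P. Hubschmid, \emph{The Andr\'e--Oort conjecture for Drinfeld modular varieties}, Compos. Math. 149 (2013); numbering as in arXiv:1201.5556.

\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Low-dimensional representations of reductive groups are semisimple}, in Algebraic groups and Lie groups, Cambridge Univ. Press, 1997.

\bibitem[Kem]{Kem} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

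\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem[MRR]{MRR} A. Mayeux, T. Richarz and M. Romagny, \emph{N\'eron blowups and low-degree cohomological applications}, arXiv:2001.03597.

\bibitem[NT]{NT} Ng\^o Thi Ngoan and Nguy\^en Qu\^oc Thang, \emph{On some Hasse principles for homogeneous spaces of algebraic groups over global fields of positive characteristic}, Proc. Steklov Inst. Math. 292 (2016).

\bibitem[Se1]{Se1} J.-P. Serre, \emph{Sur la semi-simplicit\'e des produits tensoriels de repr\'esentations de groupes}, Invent. Math. 116 (1994).

\bibitem[Se2]{Se2} J.-P. Serre, \emph{Semisimplicity and tensor products of group representations: converse theorems}, with an appendix by W. Feit, J. Algebra 194 (1997).

\bibitem[Yun]{Yun} Z. Yun, \emph{Special cycles for Shtukas are closed}, arXiv:2204.10980.

\end{thebibliography}

\end{document}
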